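# Amplitude and Lifetime of Stochastic Cascade Amplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weak noise acting on a stable system in a fluctuating environment produces bursts with a power-law distribution, whose exponent $\alpha$ is known from the linearised dynamics. We solve the weak-noise limit of the full nonlinear problem for two inertial particles in a one-dimensional random flow. We prove the power law at all scales between the diffusive cutoff and the correlation length, and determine its amplitude. On the line the law is metastable, with a lifetime proportional to $D^{-\alpha}$, where $D$ is the diffusion coefficient. On this time scale the amplitude is random, with an explicit distribution, and the separation converges to a sticky Brownian motion.

PACS numbers: 05.10.Gg, 05.40.-a, 47.55.Kf

Quiet intervals interrupted by bursts are typical of systems in which a small disturbance is multiplied by a fluctuating gain. Examples include noisy on-off intermittency [1] and the separation of trajectories driven by a common random force [2]. For linear random recursions, the resulting power-law tails are described by the Kesten–Goldie theorem [3].

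Wilkinson, Guichardaz, Pradas and Pumir [4] applied this picture to colloidal particles in a random flow. From the linearised equations and from simulations, they argued that the separation has a probability density proportional to $|\Delta x|^{-(1+\alpha)}$, and they obtained an eigenvalue problem for $\alpha$. Later work found the exponentially small correction to $\alpha=1$ at weak inertia [5]. In a related discrete-time model, the ends of the power-law range were described by an ansatz with an adjustable matching scale [6]. These studies determine the exponent. Here we prove that the nonlinear system obeys the law, find its amplitude, and show how long it lasts.

The particles of [4] move according to
$$\dot x_i=v_i+\sqrt{2D}\,\eta_i(t),\qquad \dot v_i=\gamma[u(x_i,t)-v_i],\tag{1}$$
where the $\eta_i$ are independent unit white noises. The field $u$ is centred and Gaussian, with covariance $A^2\exp[-(x-x')^2/\ell_c^2]\,\delta(t-t')$. Measure time in units of $1/\gamma$ and length in units of $\ell_c$. The relative position and velocity $z=(x,v)$ of a pair then form a diffusion with generator
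$$G_\sigma=v\partial_x-v\partial_v+a(x)\partial_v^2+\sigma^2\partial_x^2,\qquad a(x)=\varepsilon^2(1-e^{-x^2}),\tag{2}$$
where $\varepsilon^2=A^2/(\gamma\ell_c^2)$ and $\sigma^2=2D/(\gamma\ell_c^2)$. The linearised noiseless generator $\mathcal L$ is obtained by setting $\sigma=0$ and replacing $a$ by $\varepsilon^2x^2$. We assume that its Lyapunov exponent $\lambda$ is negative, as it is for $\varepsilon<\varepsilon_c\approx1.33$ [4,7]. (Angle brackets denote expectations, $\mu(\phi)=\int\phi\,d\mu$, and $c,K$ are positive constants that may change from line to line.)

The combination $M=x+v$ is a martingale, and $G_\sigma\phi(M)=(a+\sigma^2)\phi''(M)$. This rules out a stationary distribution $\mu$. Indeed, testing on $\phi(M/R)$, with $\phi$ compactly supported and $\phi''(0)=1$, and letting $R\to\infty$ would give $\mu(a+\sigma^2)=0$. We therefore study the histogram of a finite record: $H_T(I)$ is the fraction of the times in $[0,T]$ at which $|x|\in I$.

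The limit is expressed through a *sticky Brownian motion* $X$. Let $\beta$ be a Brownian motion of variance $2\varepsilon^2t$, and let $l$ be its local time at zero, normalised so that $|\beta|-l$ is a martingale. For $\theta>0$ define $X$ and $\Theta$ by
$$X_t=\beta(t-\Theta_t),\qquad \theta\,\Theta_t=l(t-\Theta_t).\tag{3}$$
Then $\Theta_t$ is the time that $X$ has spent at zero.

Our result is as follows. There are constants $\alpha\in(0,1)$ and $C,\theta>0$, a probability measure $\pi$ on $\mathbb R^2$, and a measure $\nu$ on $\Omega=\mathbb R^2\setminus\{0\}$, all independent of $\sigma$, with four properties. In the first three, $z(0)=0$ and $\sigma\to0$.

(i) *The process $\sigma^\alpha x(t\sigma^{-2\alpha})$ converges in law to $X$, in the topology of locally uniform convergence.*

(ii) *Let $T=\tau\sigma^{-2\alpha}$ with $\tau>0$ fixed, and put $\xi=\Theta_\tau/\tau$. For fixed $y>0$ and $0<r_1<r_2$, and for any $r=r(\sigma)$ with $\sigma\ll r\ll1$,*
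$$\begin{aligned}H_T[0,y\sigma]&\to\xi\,\pi(|x|\le y),\\ (r/\sigma)^\alpha H_T(r,1]&\to\xi\,C,\\ \sigma^{-\alpha}H_T(r_1,r_2]&\to\xi\,\nu(r_1<|x|\le r_2).\end{aligned}\tag{4}$$
*These limits hold in law, jointly with* (i), *and the expectations also converge. With $U=\theta^2\tau/\varepsilon^2$ and $0\le y<1$,*
$$P(\xi>y)=\operatorname{erfc}\frac{y\sqrt U}{2\sqrt{1-y}},\qquad \langle\xi\rangle=\frac{e^{U}\operatorname{erfc}\sqrt U-1+2\sqrt{U/\pi}}{U}.\tag{5}$$

(iii) *If $\sigma^{-\alpha}\ll T\ll\sigma^{-2\alpha}$, the expectations of the left-hand sides of* (4) *converge to the right-hand sides with $\xi=1$.*

(iv) *The measure $\nu$ joins the power law to a flat plateau:*
$$\nu(r<|x|\le1)\sim Cr^{-\alpha}\quad(r\to0),\qquad \nu(1<|x|\le R)\sim\theta R/\varepsilon^2\quad(R\to\infty).\tag{6}$$

The middle line of (4) is the power law of [4], now with its amplitude, which is evaluated in Eq. (20). By (5), the mean amplitude decays as $T^{-1/2}$ once the record is longer than
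$$T_*=\gamma^{-1}(\varepsilon/\theta)^2\,(\gamma\ell_c^2/2D)^{\alpha}$$
in the original units.

Sticky limits are known for particles without inertia [8,9]. In that case the separation is a one-dimensional diffusion with an explicit speed measure, and for a smooth flow on the line the length scale is $D^{-1/2}$ [9]. With inertia no such measure is available. Since $\alpha<1$ for every $\varepsilon\in(0,\varepsilon_c)$, the length scale $D^{-\alpha/2}$ differs by a power of $D$, however weak the inertia. Freidlin and Koralov [10] obtained power-law times of escape from attracting invariant sets, for diffusions that are non-degenerate away from those sets, which (2) is not. We borrow the use of corrected moment eigenfunctions as test functions from Baxendale and Stroock [11], and the martingale identification of the limit from [9]. The central step below is that a single conserved flux fixes the distribution at every scale of the cascade.

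We begin the proof with two properties of the noiseless dynamics. For $0<s\le1$, let $G^{(s)}$ be $G_0$ with $a(x)$ replaced by $a(sx)/s^2$. This is $G_0$ seen at scale $s$, and we put $G^{(0)}=\mathcal L$. Each of these operators has the form $V_0+V_1^2$, with $V_0=v\partial_x-v\partial_v$ and $V_1=b(x)\partial_v$. Here $b$ is smooth in $(s,x)$ and has a single simple zero, at $x=0$. The fields $V_0$, $V_1$ and $[V_0,V_1]$ span the plane at every point of $\Omega$.

By Hörmander's theorem [12], a Radon measure on $\Omega$ annihilated by the adjoint $G^{(s)*}$ has a smooth density, which we denote by the same letter. The interior estimates are uniform for $s\in[0,1]$. A family of such solutions with locally bounded mass is therefore precompact in $C^\infty(\Omega)$.

Secondly, the control system $\ddot x+\dot x=b(x)k(t)$ joins any two points of $\Omega$ in any given time (compare [13]). To see this, take a smooth path $x(t)$ with the required end values of $(x,\dot x)$, whose zeros are simple and satisfy $\ddot x+\dot x=0$, and solve for $k$. By the support theorem [14], the process can reach every open subset of $\Omega$. The *strong maximum principle* also follows [14]: if a smooth $\phi\ge0$ satisfies $G^{(s)}\phi\le0$ or $G^{(s)*}\phi=0$, and vanishes at one point, then it vanishes identically.

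Consider now the exponent. Let $\Lambda(q)=\lim t^{-1}\ln\langle|z(t)|^q\rangle$ for the linear noiseless process. The bracket condition passes to the direction of $z$, so the theorem of Arnold, Oeljeklaus and Pardoux [15] applies. It states that $\Lambda$ is convex and analytic, with $\Lambda(0)=0$ and $\Lambda'(0)=\lambda$, and that
$$\mathcal LF_q=\Lambda(q)F_q.\tag{7}$$
The functions $F_q$ are smooth, positive and even on $\Omega$, homogeneous of degree $q$, and continuous in $q$.

We claim that $\Lambda(1)>0$. Otherwise, with $k=\max M/F_1$, the function $kF_1-M\ge0$ would be a supersolution with a zero. It would then vanish identically, although it is positive where $M<0$. Hence $\Lambda$ has a unique positive root $\alpha$, with $\alpha<1$ and $\Lambda'(\alpha)>0$. Write $F=F_\alpha$.

The operator $\phi\mapsto F^{-1}\mathcal L(F\phi)$ commutes with dilations. It generates a diffusion of the polar angle $\omega$, which has an invariant probability $\kappa$ that we may take to be even in $z$. The measure $F^{-1}\kappa(d\omega)\,d|z|/|z|$ is annihilated by $\mathcal L^*$. Its density $p$ is smooth, positive and homogeneous of degree $-2-\alpha$. Put $Z=v/x$, $F=|x|^\alpha f(Z)$ and $p=|x|^{-2-\alpha}\rho(Z)$. Then $\mathcal L^*p=0$ reads
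$$\varepsilon^2\rho''+[(Z+Z^2)\rho]'+\alpha Z\rho=0,\tag{8}$$
which is the eigenvalue problem of [4].

Fix a smooth radial cutoff $\chi$, equal to $0$ for $|z|\le1/2$ and to $1$ for $|z|\ge1$, and let $\chi_s=\chi(\cdot/s)$. Define the *flux* of a measure $n$ at scale $s$ by
$$J_s(n)=n\big(\mathcal L(\chi_sF)\big).\tag{9}$$
The integrand has compact support in $\Omega$. If $\mathcal L^*n=0$, the flux does not depend on $s$, and we write $J(n)$.

To compute $J(p)$, take $0<q<\alpha$. Then $p(\mathcal L(\chi F_q))=0$, because a cutoff at radius $R$ contributes $O(R^{q-\alpha})$. Therefore
$$p([\mathcal L,\chi]F_q)=-\Lambda(q)\,p(\chi F_q)=-\Lambda(q)\Big[\frac{1}{\alpha-q}+O(1)\Big]\oint F_q\,p\,d\omega,$$
with the last integral taken over the unit circle. Letting $q\uparrow\alpha$ gives
$$J(p)=\Lambda'(\alpha)\oint Fp\,d\omega=2\Lambda'(\alpha)\int f\rho\,dZ>0.\tag{10}$$
We normalise $p$ so that $J(p)=1$.

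The flux is supplied by the additive noise. Let $Y$ be the linear noisy process, with generator $\mathcal G=\mathcal L+\partial_x^2$ and $Y_0=0$. For $0<q<\alpha$ we have $\mathcal G(\chi F_q)\le K-c\chi F_q$. Hence $Y$ has a stationary law $\pi$ with finite moments of order $q$. This law is unique and attracting, because $\lambda<0$ makes two solutions with the same noises approach each other. Given the multiplicative noise, the transition law is Gaussian and non-degenerate in $x$. Thus $\pi$ has unbounded support, and its $x$-marginal has no atoms.

The function $g=\mathcal G(\chi F)$ is continuous and is $O(|z|^{\alpha-2})$ at infinity. Define
$$S=\pi(g)=\lim_{t\to\infty}t^{-1}\langle F(Y_t)\rangle,\tag{11}$$
where the second equality follows from Itô's formula. It is the analogue of a known expression for the Kesten–Goldie constant [16].

To prove that $S>0$, fix $q\in(0,\alpha)$ and put $W=F-kF_q$. There is an $R_0$ such that $\mathcal GW>0$ on $|z|\ge R_0$ for all $k\ge1$. Choose $k$ so large that $W<0$ on $0<|z|\le R_0$. Let $\Phi$ be smooth and convex, zero on $(-\infty,0]$ and of unit slope on $[1,\infty)$. Then $\mathcal G\Phi(W)\ge0$, with strict inequality for large $|z|$. Outside a disc, $\Phi(W)-\chi F$ equals $-kF_q$ plus a constant. The moment bound therefore gives $\pi(\mathcal G[\Phi(W)-\chi F])=0$, and so $S=\pi(\mathcal G\Phi(W))>0$.

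Next we show that the flux determines the distribution. The linear statement is this: *if $n\ge0$, $\mathcal L^*n=0$ and $n(s\le|z|\le2s)\le Ks^{-\alpha}$ for all $s>0$, then $n=J(n)\,p$.*

The dilates $s^{2+\alpha}n(sz)$ are solutions with the same flux, and they form a precompact family. In particular, $n/p$ is bounded. Choose points at which $n/p$ approaches its supremum $k$, and dilate them to the unit circle. A subsequence of the dilates converges to a solution which is at most $kp$ and touches it. By the strong maximum principle this limit is $kp$, so $k=J(n)$. The same argument applies to the infimum, which proves the statement.

For the nonlinear problem, put
$$Q=1+M^2+v^2/4,\qquad w=(1+v^2)\,Q^{-3/4}.\tag{12}$$
Call a measure $n\ge0$ on $\Omega$ an *outer solution of flux $j$* if it has the following properties:

- $G_0^*n=0$ and $n(w1_{|z|\ge1})<\infty$;
- $n(s\le|z|\le2s)=O(s^{-\alpha})$ and $J_s(n)\to j$ as $s\to0$.

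Its dilates solve $G^{(s)*}n=0$, and the linear statement identifies all their limit points as $jp$. Hence $n/p\to j$ uniformly at the origin.

The nonlinear statement is a comparison principle: *outer solutions with fluxes $j_1<j_2$ satisfy $n_1\le n_2$.* The difference $n=n_1-n_2$ is negative near the origin. For smooth convex $\Phi$,
$$G_0^*\Phi(n)=a\Phi''(n)(\partial_vn)^2+\Phi(n)-n\Phi'(n).$$
Approximating the positive part $n_+$ by such functions shows that $G_0^*n_+$ is a nonnegative measure.

Test this measure on $\zeta(Q/R^2)$, where $\zeta\ge0$ has compact support and equals one near zero. We have $|G_0\zeta(Q/R^2)|\le K(1+v^2)/R^2\le KR^{-1/2}w$ on the region $Q\asymp R^2$, and it vanishes elsewhere. Letting $R\to\infty$ gives $G_0^*n_+=0$. Thus $n_+$ is a smooth solution which vanishes near the origin, and so it vanishes everywhere.

We now restore the noise. Let $\mu$ be the law of $z(t)$ started at $z_0$, averaged over $0\le t\le T$. Call a sequence of triples $(\sigma,T,z_0)$ *admissible* if
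$$\sigma\to0,\qquad \sigma^\alpha T/(1+|z_0|)^{1/2}\to\infty.$$
Along such a sequence, for the bounded smooth test functions used below, Itô's formula gives
$$|\mu(G_\sigma\phi)|\le2\|\phi\|_\infty/T=o(\sigma^\alpha)\|\phi\|_\infty.\tag{13}$$
We need two bounds, valid for small $\sigma$ and all $0<s\le1$:
$$\mu(s\le|z|\le1)\le K(\sigma/s)^\alpha,\qquad \mu(w1_{|z|\ge1})\le K\sigma^\alpha.\tag{14}$$

For the first, recall that $\Lambda(\alpha+1)>0$ and that $a(sx)/s^2=\varepsilon^2x^2+O(x^4)$ uniformly in $s$. On a sufficiently small punctured disc, the function $W=F-F_{\alpha+1}$ is therefore positive and satisfies $G^{(s)}W\le-c|z|^{\alpha+1}$. Choose a smooth, concave, nondecreasing $\Phi$ which is the identity near zero and is constant above half the minimum of $W$ on the boundary circle. Extend $\widetilde W=\Phi(W)$ by that constant outside the disc. Then $G^{(s)}\widetilde W\le0$ on $\Omega$, and $G^{(s)}\widetilde W\le-c$ on a fixed annulus $\mathcal A=\{\delta_0<|z|<3\delta_0\}$.

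For $\sigma\le\delta_0s$, take $\phi=\chi_\sigma s^\alpha\widetilde W(\cdot/s)$. Its derivatives of order $k\le2$ are $O(|z|^{\alpha-k})$, and it vanishes for $|z|\le\sigma/2$. The cutoff and the term $\sigma^2\partial_x^2$ thus contribute at most $K\sigma^\alpha$, so that
$$G_\sigma\phi\le K\sigma^\alpha-cs^\alpha1_{s\mathcal A}.$$
By (13), $\mu(s\mathcal A)\le K(\sigma/s)^\alpha$. For $\sigma>\delta_0s$ this bound is trivial.

Now let $E\subset\Omega$ be compact. From any point of $E$, the expected time spent in $\mathcal A$ during one time unit is at least $c$. For $\sigma=0$ this follows from the support theorem, and it extends to small $\sigma$ by lower semicontinuity. The Markov property gives
$$c\,\mu(E)\le\mu(\mathcal A)+1/T\le K\sigma^\alpha.$$
Summing over dyadic annuli proves the first bound in (14).

For the second, a direct calculation gives
$$G_\sigma Q^{1/4}=\tfrac14Q^{-3/4}\Big[\tfrac52a+2\sigma^2-\tfrac12v^2-\frac{3}{4Q}\big(a(2M+\tfrac v2)^2+4\sigma^2M^2\big)\Big].\tag{15}$$
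For large $|v|$ the bracket is below $-v^2/4$. For bounded $v$ and $|M|\to\infty$ it tends to $-\varepsilon^2/2-\sigma^2-v^2/2$. Thus $G_\sigma(\chi Q^{1/4})\le-cw1_{|z|\ge1}+K1_E$ for some compact $E\subset\Omega$. Itô's formula gives $\mu(G_\sigma(\chi Q^{1/4}))\ge-Q(z_0)^{1/4}/T$, and the last quantity is $o(\sigma^\alpha)$ by admissibility. This completes the proof of (14).

On any strip $|x|\le R$ or $|M|\le R$ we have $w\ge c_R(1+v^2)^{1/4}$. The part of a strip outside the unit disc therefore has mass $O(\sigma^\alpha)$, and large $|v|$ contribute a uniformly small fraction of $\sigma^\alpha$. Since $a\le\varepsilon^2|z|^2$ and $a\to\varepsilon^2$ at infinity, (14) also gives
$$\mu\big(|a+\sigma^2-\varepsilon^2 1_{|z|>1}|\big)\to0.\tag{16}$$

Passing to a subsequence, suppose that $\mu(|z|\le1)\to m$. We check that $m=1$ in the regime of (iii). Fix a smooth, even, convex function $\psi$ which vanishes on $[-2,2]$ and has unit slope on $[3,\infty)$. Then $0\le G_\sigma\psi(M)\le Kw1_{|z|\ge1}$, so (14) gives $\langle|M_T|\rangle\le K\sigma^\alpha T$. Also $\langle M_T^4\rangle\le KT^2$, because the quadratic variation of $M$ grows at a bounded rate. By Hölder's inequality,
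$$2\mu(a+\sigma^2)=\langle M_T^2\rangle/T\le K(\sigma^{2\alpha}T)^{1/3}\to0,$$
and (16) yields $m=1$.

We can now identify the limit of $\mu$ at each scale, along any admissible sequence. Restrict $\mu$ to the unit disc and rescale it by $\sigma$. By (14) the resulting measures are tight. By (13), each limit point has mass $m$ and annihilates $\mathcal G\phi$ for all $\phi\in C_c^\infty$. Echeverría's theorem [17] says that such a measure is stationary, so the limit is $m\pi$.

To carry this information to larger scales, apply (13) to $\phi=(\chi_\sigma-\chi_s)F$, with $\sigma\le s\le1$. Since $a-\varepsilon^2x^2=O(x^4)$,
$$G_\sigma\phi=\sigma^\alpha g(z/\sigma)-\mathcal L(\chi_sF)+O(\sigma^2s^{\alpha-2})+O(|z|^{\alpha+2}1_{|z|\le s}).$$
By (14), the last term has $\mu$-integral $O(\sigma^\alpha s^2)$. We obtain conservation of flux:
$$\sigma^{-\alpha}J_s(\mu)=mS+o(1)+O\big(s^2+(\sigma/s)^{2-\alpha}\big).\tag{17}$$

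Let $\sigma\ll s\ll1$. By (13), (14) and (17), every vague limit point on $\Omega$ of $(s/\sigma)^\alpha\mu(s\,\cdot)$ satisfies the hypotheses of the linear statement, with flux $mS$. Hence
$$(s/\sigma)^\alpha\mu(s\,\cdot)\to mS\,p.\tag{18}$$

In the same way, every vague limit point of $\sigma^{-\alpha}\mu$ is an outer solution of flux $mS$. Let $\nu$ be one such limit point along a sequence with $m=1$. It is strictly positive, because $S>0$. Comparing any other limit point with $(m\pm\delta)\nu$, and letting $\delta\to0$, gives
$$\sigma^{-\alpha}\mu\to m\nu.\tag{19}$$
For $m=0$ only the upper comparison is needed.

Say that a family of bounded functions $h_\sigma\ge0$ has *weight* $k$ if $\mu(h_\sigma)\to km$ along every such sequence. The three limits just proved, with the tails controlled by (14) and the estimate on strips, give these weights:

- $1_{|x|\le y\sigma}$ has weight $\pi(|x|\le y)$;
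- $(r/\sigma)^\alpha1_{r<|x|\le1}$ has weight $C=S\,p(|x|>1)$;
- $\sigma^{-\alpha}1_{r_1<|x|\le r_2}$ has weight $\nu(r_1<|x|\le r_2)$;
- $\sigma^{-\alpha}G_\sigma\psi(M)$ has weight $\theta=\nu(a\psi''(M))>0$.

The function in (16) has weight zero. The first three items prove (iii). Using (10), the amplitude is
$$C=\frac{S\int\rho\,dZ}{\alpha\,\Lambda'(\alpha)\int f\rho\,dZ}.\tag{20}$$
The additive noise enters this formula only through $S$, and the nonlinearity does not enter at all.

The first relation in (6) follows from $\nu/p\to S$. For the second, consider any two smooth, even, convex functions that vanish near zero and eventually have unit slope. Their difference is bounded, so by (13) they give the same value of $\theta$. It follows that $\nu(a1_{1<|M|\le R})=\theta(R-1)$.

On the set where $|v|>R^{1/2}$ and $\min(|x|,|M|)\le2R$ we have $w\ge cR^{-1/2}$, so this set has $\nu$-measure $O(R^{1/2})$. Off this set, in the relevant range, $x$ and $M$ differ by at most $R^{1/2}$. Moreover $a\to\varepsilon^2$, and fixed strips have finite measure outside the unit disc. Hence $\nu(1<|x|\le R)=\theta R/\varepsilon^2+o(R)$, which proves (iv).

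It remains to pass from averages to individual records. Let $N=\sigma^{-2\alpha}$, and let $\Theta^\sigma_t=N^{-1}\int_0^{tN}1_{|z|\le1}\,dt'$. We claim that if $h_\sigma$ has weight $k$ and $z(0)=0$, then for each fixed $t$
$$\Delta_t=N^{-1}\int_0^{tN}h_\sigma(z(t'))\,dt'-k\,\Theta_t^\sigma\to0\quad\text{in probability}.\tag{21}$$

Fix $\tau$, and let $B$ be the disc $|z|\le\sigma^{-3\alpha/2}$. For each $\delta>0$, starting points in $B$ and times $tN$ with $\delta\le t\le\tau$ are admissible. Thus $\langle\Delta_t\rangle\to0$ uniformly over them. The expected total variation of $\Delta$ on $[0,\delta]$ is at most $2k\delta+o(1)$. Letting $\delta\to0$ shows that
$$e_\sigma=\sup_{z_0\in B,\ t\le\tau}|\langle\Delta_t\rangle|\to0.$$

Let $t_BN$ be the exit time from $B$. The strong Markov property gives $|\langle\Delta_{t\wedge t_B}\rangle|\le2e_\sigma$ for every start in $B$. Write
$$\Delta_{t\wedge t_B}^2=2\int_0^{t\wedge t_B}(\Delta_{t\wedge t_B}-\Delta_{t'})\,d\Delta_{t'}$$
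and condition on the past at time $t'$. This gives $\langle\Delta_{t\wedge t_B}^2\rangle\le4e_\sigma(2k\tau+o(1))\to0$.

Finally, take $z(0)=0$. Up to time $\tau N$ we have $\sup|M|=O(\sigma^{-\alpha})$ in probability, by Doob's inequality. The velocity is linearly damped and has bounded noise intensity, so the supremum of $v^4$ over a unit time interval has bounded mean. Thus $\sup|v|=O(\sigma^{-\alpha/2})$ in probability. Consequently $P(t_B\le\tau)\to0$, and (21) follows.

Now put $X_t^\sigma=\sigma^\alpha M(tN)$. By the bound on $v$, it differs negligibly from $\sigma^\alpha x(tN)$. It is a continuous martingale whose quadratic variation grows at a bounded rate, and $\Theta^\sigma$ is 1-Lipschitz. The pair $(X^\sigma,\Theta^\sigma)$ is therefore tight. Let $(X,\Theta)$ be a limit point. By (16), $X$ is a martingale with quadratic variation $2\varepsilon^2(t-\Theta_t)$.

The process
$$\sigma^\alpha\psi(M(tN))-N^{-1}\int_0^{tN}\sigma^{-\alpha}G_\sigma\psi(M)\,dt'$$
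is also a martingale, with quadratic variation at most $Kt$. Its first term is $|X_t^\sigma|+O(\sigma^\alpha)$, and by (21) its second is $\theta\Theta_t^\sigma+o(1)$. Hence $|X|-\theta\Theta$ is a martingale.

By Tanaka's formula, $\theta\Theta$ is the local time of $X$ at zero. The Dambis–Dubins–Schwarz theorem [18] then gives the representation (3). This fixes the law of $(X,\Theta)$, because $t-\Theta_t$ is the inverse of the strictly increasing function $t\mapsto t+l(t)/\theta$. We have proved (i). Equation (21) at $t=\tau$ gives the joint limits (4). The expectations converge because $\mu(|z|\le1)=\langle\Theta_\tau^\sigma\rangle/\tau\to\langle\xi\rangle$.

To obtain (5), note that $\Theta_\tau>y\tau$ exactly when $l(\tau-y\tau)>\theta y\tau$, and that $l(t)$ has the law of $|\beta(t)|$. This gives the first formula. The inverse local time satisfies $\langle e^{-k\,l^{-1}(y)}\rangle=e^{-y\sqrt k/\varepsilon}$, so
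$$\int_0^\infty e^{-kt}\,d\langle\Theta_t\rangle=\frac1{k+\theta\sqrt k/\varepsilon}.\tag{22}$$
Inverting the transform gives $d\langle\Theta_\tau\rangle/d\tau=e^U\operatorname{erfc}\sqrt U$. Integration gives the second formula and completes the proof of (ii).

The argument also covers a periodic domain, where a stationary distribution does exist. Let $a$ be smooth, even and periodic, with period greater than two. Suppose that it is positive except at multiples of the period, and that $a=\varepsilon^2x^2+O(x^4)$. Take $\mu$ stationary, so that the left-hand side of (13) vanishes, and replace $Q$ by $1+v^2$. The proofs of (14) and (17)–(19) go through as before. Now $w\ge1$, which forces $m=1$. The stationary probabilities therefore obey (4) with $\xi=1$. The measure $\pi$ and the amplitude $C$ are the same as on the line, and only $\nu$ depends on the domain.

In summary, the weak-noise distribution of separations in the nonlinear model consists of a linear core, a power law and a plateau, whose amplitudes are tied together by one conserved flux. On the line the power law lasts for a time of order $D^{-\alpha}$. On that scale its amplitude is set by the time that a sticky Brownian motion spends at zero. The constants $C$ and $\theta$ are given by noise-independent problems, but not in closed form, and we have not addressed the waiting-time exponent reported in [4]. The joint limit of three or more inertial particles, known in the absence of inertia [9], remains open.

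---

[1] N. Platt, S. M. Hammel and J. F. Heagy, Phys. Rev. Lett. **72**, 3498 (1994); H. Nakao, Phys. Rev. E **58**, 1591 (1998).

[2] A. S. Pikovsky, Phys. Lett. A **165**, 33 (1992).

[3] H. Kesten, Acta Math. **131**, 207 (1973); C. M. Goldie, Ann. Appl. Probab. **1**, 126 (1991).

[4] M. Wilkinson, R. Guichardaz, M. Pradas and A. Pumir, arXiv:1502.05855.

[5] R. Guichardaz, A. Pumir and M. Wilkinson, EPL **115**, 10009 (2016); J. Meibohm, L. Pistone, K. Gustavsson and B. Mehlig, arXiv:1703.01669. See also K. Gustavsson, B. Mehlig and M. Wilkinson, arXiv:1502.05694.

[6] A. Dubey, J. Meibohm, K. Gustavsson and B. Mehlig, arXiv:1806.08207.

[7] M. Wilkinson and B. Mehlig, Phys. Rev. E **68**, 040101(R) (2003).

[8] K. Gawędzki and P. Horvai, J. Stat. Phys. **116**, 1247 (2004).

[9] J. Warren, arXiv:1409.6946; C. Howitt and J. Warren, arXiv:math/0611292.

[10] M. Freidlin and L. Koralov, arXiv:2112.14224 and arXiv:2403.12333.

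[11] P. H. Baxendale and D. W. Stroock, Probab. Theory Relat. Fields **80**, 169 (1988).

[12] L. Hörmander, Acta Math. **119**, 147 (1967).

[13] K. Gawędzki, D. P. Herzog and J. Wehr, arXiv:1009.0782.

[14] D. W. Stroock and S. R. S. Varadhan, Proc. Sixth Berkeley Symp. **3**, 333 (1972); J.-M. Bony, Ann. Inst. Fourier **19**, 277 (1969).

[15] L. Arnold, E. Oeljeklaus and E. Pardoux, in *Lyapunov Exponents*, Lecture Notes in Math. **1186**, 129 (Springer, 1986).

[16] D. Buraczewski, E. Damek and J. Zienkiewicz, J. Difference Equ. Appl. **22**, 1646 (2016).

[17] S. N. Ethier and T. G. Kurtz, *Markov Processes* (Wiley, 1986), Theorem 4.9.17.

[18] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Chaps. V and VI.
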